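# On linear control for the asymptotic dimension of amalgamated products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ have finite Assouad–Nagata dimension and be undistorted in $G=A*_CB$. We show that for every $j$ the group $G$ has a finite-dimensional control function $O(r\log^{(j)}r)$, where $\log^{(j)}$ is the $j$-fold logarithm. The logarithms cannot be removed. We construct an amalgam of two undistorted free groups of rank two for which every control function, in every dimension, grows at least like $r\log^*r$.

## §0 Introduction

Bell and Dranishnikov [BD] proved that finiteness of asymptotic dimension passes from the vertex groups of a finite graph of groups to its fundamental group. For amalgamated products Dranishnikov [Dr] obtained the bound

$$(*)\qquad \operatorname{asdim}A*_CB\le\max\{\operatorname{asdim}A,\ \operatorname{asdim}B,\ \operatorname{asdim}C+1\}.$$

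Metric applications also need a *control function*, that is, a bound on the size of the covering sets in terms of the scale $r$. Linear control is the same as finite Assouad–Nagata dimension [DS], [BDLM], and it implies that the Hilbert compression exponent is $1$ [Ga]. The proofs in [BD] and [Dr] apply union theorems a number of times that grows with $r$, so they do not give even polynomial control.

Linear control is known to be preserved by free products [BH] and by relative hyperbolicity [Hu], and it holds for graph manifolds [Sm]. See [BCGO] for recent results, and [No], [Sl] for groups of finite asymptotic dimension without linear control. In a general amalgam the evident obstacle is distortion of the factors. We show that, up to a very slowly growing error, it is the only one, and that this error really occurs.

An *$(r,d)$-coloring* of a metric space is a coloring whose monochromatic $r$-components have diameter at most $d$.

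**Theorem A.** *Let $G$ be the fundamental group of a finite graph of groups whose vertex groups are finitely generated, undistorted and of finite Assouad–Nagata dimension. Fix $j\ge1$. Then for all $r\ge1$ the group $G$ has*

1. *an $(r,O(r\log^{(j)}r))$-coloring with $O(1)$ colors, and*
2. *an $(r,O(r))$-coloring with $O(\log^{(j)}r)$ colors.*

Nothing is assumed about the edge groups. Theorem 2.1 is a version for arbitrary control functions and arbitrary distortion. It follows from Theorem A that $G$ has Hilbert compression exponent $1$. For splittings over finite subgroups the exponent was computed in [Hu].

**Theorem B.** *There are an amalgam $G=A*_CB$ of two free groups of rank two, both undistorted in $G$, and a constant $c$ with the following property. If $r,L\ge1$ and $G$ has an $(r,Lr)$-coloring with $q$ colors, then*
$$\log^*r\le\log^*q+cL.$$

This group has $\operatorname{asdim}G\le2$ by $(*)$, and it has infinite Assouad–Nagata dimension. So $(*)$ has no linearly controlled version, even for undistorted free factors. The theorem also shows that part (2) of Theorem A is sharp: for fixed $L$, the number of colors is at least an iterated logarithm of $r$.

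Our results fall short of a complete answer in two ways. In Theorem B the subgroup $C$ is infinitely generated, and we have no finitely presented example. For a fixed number of colors, a gap remains between $\log^*r$ and the iterated logarithms.

Both proofs borrow from combinatorics. The recursion in Lemma 1.1 is modeled on Cole and Vishkin [CV] and, more closely, on the treatment of quasi-concave problems by Beimel, Nissim and Stemmer [BNS]. The lower bound uses the shift graphs of Erdős and Hajnal [EH], which also underlie Linial's $\log^*$ bound [Li]. Seymour [Se] used shift graphs to show that a graph of large chromatic number can have a path decomposition into bipartite parts. Proposition 3.1 is a metric counterpart of that fact.

## §1 Control functions

Two points of a subset $Y$ of a metric space lie in the same *$r$-component* if they are joined by a chain in $Y$ with steps of length at most $r$. A nondecreasing function $D$ is an *$n$-dimensional control function* for $X$ if, for every $r\ge1$, there is an $(r,D(r))$-coloring of $X$ with $n+1$ colors. Such a function exists exactly when $\operatorname{asdim}X\le n$. A finitely generated group has Assouad–Nagata dimension at most $n$ exactly when $D$ can be taken linear [BDLM].

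For $r\ge1$ put $\log^{(0)}r=r$ and $\log^{(j+1)}r=\lceil\log_2(1+\log^{(j)}r)\rceil$. Since $1+ab$ and $1+a+b$ are at most $(1+a)(1+b)$, we have
$$\log^{(j)}(ab)\le\log^{(j)}a+\log^{(j)}b\qquad(j\ge1).\tag{1}$$
As usual, $\log^*r$ is the number of applications of $\log_2$ needed to bring $r$ to a value at most $1$.

Fix a metric space $X$ and a scale $r$. A *ladder of length $k$ and spread $N$*, where $N\ge1$ is an integer, is a sequence of functions $f_0\le f_1\le\dots\le f_k\colon X\to\mathbb Z$ such that $f_k-f_0\le N$ and
$$f_t(y)\le f_{t+1}(x)\quad\text{whenever } d(x,y)\le r,\ t<k.$$
An integer $\mu$ *pierces* a set $U\subset X$ if $f_0(x)\le\mu\le f_k(x)$ for all $x\in U$.

**Lemma 1.1.** *Let $j\ge0$ and $p\ge2$ be integers. Suppose that $X$ carries a ladder of length $k$ and spread $N$ with*
$$k+2\ge2^j\Big(2+\Big\lceil\frac{2\log^{(j)}N}{p-1}\Big\rceil\Big).$$
*Then $X$ has a coloring with $p4^j$ colors in which every monochromatic $r$-component is pierced by an integer.*

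*Proof.* Discarding the last functions, we may assume that equality holds. We use induction on $j$.

Let $j=0$, so that $k=\lceil2N/(p-1)\rceil\ge1$. Let $F$ be the average of $f_0,\dots,f_k$. If $d(x,y)\le r$, then
$$(k+1)(F(y)-F(x))\le f_k(y)-f_0(x)\le f_0(y)+N-f_0(x)\le2N.$$
By symmetry, $\lfloor F(x)\rfloor$ and $\lfloor F(y)\rfloor$ differ by at most $p-1$. Color $x$ by $\lfloor F(x)\rfloor$ modulo $p$. On a monochromatic $r$-component the function $\lfloor F\rfloor$ is constant, and its value pierces the component.

Let $j\ge1$, and write $k=2m$. For $0\le t\le m$ put
$$I_t(x)=\mathbb Z\cap[f_{m-t}(x),f_{m+t}(x)].$$
Then $I_t(y)\subset I_{t+1}(x)$ for $d(x,y)\le r$ and $t<m$. Hence the functions
$$g_t(x)=\lceil\log_2|I_{t+1}(x)|\rceil,\qquad0\le t\le m-1,$$
form a ladder of length $m-1$ and spread $\log^{(1)}N$. Since $(m-1)+2=(k+2)/2$, the induction hypothesis applies to it and gives a coloring with $p4^{j-1}$ colors.

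Let $V$ be a monochromatic $r$-component of this coloring, pierced by $\sigma\ge0$ for the ladder $(g_t)$. Put $h=\lceil2^{\sigma-1}\rceil$. For $x\in V$ we have $|I_1(x)|\le2h$ and $|I_m(x)|\ge h$. The second inequality gives a multiple $\mu(x)\in I_m(x)$ of $h$ with $|\mu(x)-f_m(x)|<h$.

If $x,y\in V$ and $d(x,y)\le r$, then $f_m(x)$ and $f_m(y)$ both lie in $I_1(x)$, so $|\mu(x)-\mu(y)|<4h$. Refine the coloring on $V$ by $\mu(x)/h$ modulo $4$. On each new monochromatic $r$-component $\mu$ is constant, and its value pierces that component for the ladder $(f_t)$. ∎

A simplicial map of graphs is allowed to collapse edges. The next theorem makes an assumption only on preimages of single vertices. The Hurewicz theorem of [BDLM] requires control of the preimages of all balls.

**Theorem 1.1.** *Let $\pi\colon X\to T$ be a simplicial map from a connected graph to a tree. Suppose that $D$ is an $n$-dimensional control function for each of the vertex sets $\pi^{-1}(v)$, with the metric restricted from $X$. Then for all integers $j,r\ge1$ and $p\ge2$ the vertex set of $X$ has an $(r,D(R)+R)$-coloring with $p4^j(n+1)$ colors, where*
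$$R\le c_j\,r\Big(1+\frac{\log^{(j)}r}{p}\Big)$$
*and $c_j$ depends only on $j$.*

*Proof.* Choose a root of $T$, and let $h(x)$ be the depth of $\pi(x)$. The functions
$$f_t(x)=-\min\{h(z)\mid d(x,z)\le(t+1)r\},\qquad0\le t\le k,$$
form a ladder of spread $kr$. By (1) we have $\log^{(j)}(kr)\le\log^{(j)}r+o(k)$. So the hypothesis of Lemma 1.1 holds for some $k\le c_j'(1+p^{-1}\log^{(j)}r)$.

Let $U$ be a monochromatic $r$-component given by the lemma, pierced by $-\delta$. For $x\in U$ let $v(x)$ be the vertex of depth $\delta$ on the segment from the root to $\pi(x)$. Since $f_0(x)\le-\delta$, every path of length at most $r$ starting at $x$ stays at depth at least $\delta$. Its image therefore stays among the descendants of $v(x)$. Thus $v(x)$ is the same vertex $v$ for all $x\in U$.

Since $-\delta\le f_k(x)$, some path of length at most $(k+1)r$ starting at $x$ reaches depth $\delta$. When it first does so, it is at a point $\bar x\in\pi^{-1}(v)$.

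Put $R=(2k+3)r$ and take an $(R,D(R))$-coloring of $\pi^{-1}(v)$ with $n+1$ colors. Refine the coloring on $U$ by the color of $\bar x$. The map $x\mapsto\bar x$ takes $r$-chains to $R$-chains. Hence the new components have diameter at most $D(R)+R$. ∎

## §2 Control functions of amalgamated products

**Theorem 2.1.** *Let $G$ be the fundamental group of a finite graph of groups with finitely generated vertex groups. Suppose that $D$ is an $n$-dimensional control function for each vertex group, with the metric restricted from $G$. Then for every $j\ge1$ there is a constant $c$ such that, for all $r\ge1$ and all integers $p\ge2$, the group $G$ has an $(r,cD(R)+R)$-coloring with $p4^j(n+1)$ colors, where $R=cr(1+p^{-1}\log^{(j)}r)$.*

*Proof.* Choose finite generating sets $S_v$ of the vertex groups $G_v$. For an edge $e$ from $v$ to $w$ let $t_e$ be its stable letter, with $t_e=1$ on a spanning tree. Thus $G_v$ and $t_eG_w$ are adjacent in the Bass–Serre tree.

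Let $X$ be the graph with vertices $(g,v)$, $g\in G$, in which $(g,v)$ is joined to $(gs,v)$ for $s\in S_v$, and to $(gt_e,w)$. It is connected, and $G$ acts on it properly and cocompactly. So each map $g\mapsto(g,v)$ is a bi-Lipschitz embedding.

The map $(g,v)\mapsto gG_v$ to the Bass–Serre tree is simplicial, and its fibers are the translates of the sets $G_v\times\{v\}$. Apply Theorem 1.1. ∎

*Proof of Theorem A.* Since the vertex groups are undistorted, $D$ may be taken linear. Apply Theorem 2.1 with $p=2$ for part (1), and with $p=1+\log^{(j)}r$ for part (2). ∎

Say that a group has *almost linear control* if for every $j$ it has a control function $O(r\log^{(j)}r)$ in some finite dimension. Unlike linear control, this property survives repeated amalgamation.

**Corollary 2.1.** *Let $G$ be the fundamental group of a finite graph of groups with finitely generated vertex groups. If these are undistorted and have almost linear control, then $G$ has almost linear control. If they are at most polynomially distorted and have polynomial control, then $G$ has polynomial control.*

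*Proof.* In the first case use Theorem 2.1 with $p=2$, with $j+1$ in place of $j$, and with $D(r)=O(r\log^{(j+1)}r)$. By (1), the resulting control function is $O(r(\log^{(j+1)}r)^2)=O(r\log^{(j)}r)$.

In the second case the restricted metrics have a polynomial control function. Take $p=2$ and $j=1$. ∎

The *Hilbert compression exponent* of $G$ is the supremum of those $\alpha$ for which some Lipschitz map $\Phi$ to Hilbert space satisfies $\|\Phi(x)-\Phi(y)\|\ge d(x,y)^\alpha$ whenever $d(x,y)$ is large.

**Corollary 2.2.** *A group with almost linear control, in particular any group as in Theorem A, has Hilbert compression exponent $1$.*

*Proof.* This is the standard argument, as in [Ga]. Take a control function $D(r)=O(r\log^{(1)}r)$ with $q$ colors. For $i\ge1$ let $U$ run over the monochromatic $2^{i+1}$-components of the corresponding coloring, and put
$$\varphi_i(x)=\big(\max\{0,2^i-d(x,U)\}\big)_U\in\ell^2.$$
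At most $q$ coordinates are nonzero, so $\varphi_i$ is $\sqrt{2q}$-Lipschitz. Also $\|\varphi_i(x)-\varphi_i(y)\|\ge2^i$ when $d(x,y)\ge D(2^{i+1})+2^i$.

Hence $\bigoplus_i i^{-1}(\varphi_i-\varphi_i(1))$ is Lipschitz. It maps points at large distance $d$ to points at distance at least a constant times $d/\log^2d$. ∎

**Corollary 2.3.** *An Artin group has almost linear control if all its standard parabolic subgroups without infinite labels do.*

*Proof.* Use induction on the size of the generating set $S$. If $m_{st}=\infty$, then
$$A_S=A_{S\setminus\{s\}}*_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}}.$$
Standard parabolic subgroups are convex in the standard Cayley graph [CP], hence undistorted. Apply Corollary 2.1. ∎

## §3 An amalgam of free groups without linear control

We first arrange a shift graph as a chain of undistorted trees. We then place these trees alternately in cosets of two free groups.

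Fix integers $k\ge2$ and $N\ge6k$, and positive integers $\varepsilon,s$ with $2\varepsilon N\le s$. Let $W$ be the set of increasing sequences $a=(a_1<\dots<a_{2k})$ in $\{1,\dots,N\}$. A *block* is a string of consecutive terms. Put
$$\rho(a,b)=2k-(\text{the length of a longest common block of }a\text{ and }b).$$
Two blocks of $b$ of lengths $m$ and $m'$ overlap in at least $m+m'-2k$ terms, so $\rho$ is a metric.

For $k\le j\le N-k+1$ let $W_j=\{a\in W\mid a_k\le j\le a_{k+1}\}$. We define successively coarser equivalence relations $\sim_0,\dots,\sim_k$ on $W_j$. The relation $\sim_0$ is equality, and $\sim_k$ has one class. For $0<h<k$ write $a\sim_hb$ if

- $a$ and $b$ have the same $k-h$ largest terms below $j$,
- they have the same $k-h$ smallest terms above $j$, and
- $j$ is a term of both or of neither.

Let $u_j(a,b)$ be the least $h$ with $a\sim_hb$.

**Assertion 3.1.** *On $W_j$ we have $\rho\le2u_j\le4\rho$.*

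*Proof.* If $a\sim_hb$, then $a$ and $b$ have a common block of length at least $2(k-h)$. This gives the first inequality.

Now let $\rho(a,b)=m\ge1$. It is enough to show that $u_j(a,b)\le m+1$, which is clear if $m\ge k-1$. Otherwise a longest common block contains $a_{m+1},\dots,a_{2k-m}$. It therefore has at least $k-m-1\ge1$ terms on each side of $j$, and so $a\sim_{m+1}b$. ∎

For each $j$ form a tree whose vertices are the pairs $(h,\text{a class of }\sim_h)$. Each class of level $h<k$ is joined by an edge of length $s$ to the class of level $h+1$ containing it. Write $a^j$ for the vertex $(0,\{a\})$. These trees are taken disjoint for different $j$.

For every $a\in W_j\cap W_{j+1}$ add a new vertex, called a *junction with label $a$*. Join it to $a^j$ and to $a^{j+1}$ by edges of length $\varepsilon$. Call the resulting graph $\Gamma=\Gamma(k,N,\varepsilon,s)$.

Let $T_j\subset\Gamma$ be the $j$-th tree together with the edges of length $\varepsilon$ attached to it. Then $T_j$ is a tree, $T_j\cap T_{j+1}$ is a nonempty set of junctions, and nonconsecutive trees are disjoint. By Assertion 3.1,
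$$s\rho(a,b)\le d_{T_j}(a^j,b^j)=2s\,u_j(a,b)\le4s\rho(a,b).\tag{2}$$

**Proposition 3.1.** *On the vertices of $T_j$ we have $d_\Gamma\le d_{T_j}\le5d_\Gamma$.*

*Proof.* Consider a path between junctions with labels $a$ and $b$. Cut it at all junctions. Each piece lies in one tree, so by (2) and the triangle inequality for $\rho$ the path has length at least $s\rho(a,b)$.

Suppose that its ends are distinct and lie in $T_j$. Their distance in $T_j$ is at most $4s\rho(a,b)+2\varepsilon$. If $a\ne b$, this is at most $5s\rho(a,b)$. If $a=b$, it is $2\varepsilon$, while the path has length at least $\varepsilon$. So the inequality holds for junctions.

A geodesic of $\Gamma$ between vertices of $T_j$ can leave and reenter $T_j$ only at junctions. Replace each excursion by the corresponding path in $T_j$. ∎

Let $\operatorname{Ram}(k,q)$ be the least $N\ge6k$ such that every coloring of the $2k$-element subsets of $\{1,\dots,N\}$ with $q$ colors has a homogeneous set of size $6k$. Erdős and Rado [ER] bound this number by an exponential tower of height $O(k)$ with entries at most $(kq)^{O(k)}$. Thus
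$$\log^*\operatorname{Ram}(k,q)\le\log^*q+O(k).\tag{3}$$

**Proposition 3.2.** *Let $N\ge\operatorname{Ram}(k,q)$, and color the vertices of $\Gamma$ with $q$ colors. Then some tree $T_j$ has two vertices at distance at least $2ks$ in $T_j$ which both lie within distance $s$ of one monochromatic $5s$-component.*

*Proof.* For $a\in W$ put $\hat a=a^{a_k}$. Every vertex $a^j$ is within $2\varepsilon N\le s$ of $\hat a$.

If $a'=(a_2,\dots,a_{2k},z)\in W$ is a shift of $a$, then both sequences lie in $W_{a_{k+1}}$ and $\rho(a,a')=1$. So $d_\Gamma(\hat a,\hat a')\le5s$ by (2).

Give $a$ the color of $\hat a$, and let $z_1<\dots<z_{6k}$ be a homogeneous set. Put
$$a=(z_1,z_3,\dots,z_{4k-1}),\qquad b=(z_2,z_4,\dots,z_{4k}).$$
Each of these can be shifted to $(z_{4k+1},\dots,z_{6k})$ within the homogeneous set. So $\hat a$ and $\hat b$ lie in one monochromatic $5s$-component. Finally, $a,b\in W_j$ for $j=z_{2k}$, and $\rho(a,b)=2k$. By (2), the vertices $a^j$ and $b^j$ are as required. ∎

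We turn to the group. Put $Q=660$. For a large $i_0$ let $\Lambda$ be the disjoint union of the graphs
$$\Gamma(k,N_i,2^i,4^i),\qquad i\ge i_0,\quad N_i=\lfloor\log_2i\rfloor,\quad2\le k\le N_i/6.$$
Orient the edges of $\Lambda$, and write $\lambda(e)$ for the length of $e$.

The graphs with a given $i$ have at most $N_i^32^{N_i}\le i^2$ edges in total, all of length at least $2^i$. So at most $(\log_2\lambda)^3$ edges have length at most $\lambda$. We take $i_0$ so large that $Q(\log_2\lambda)^3\le\lambda$ for $\lambda\ge2^{i_0}$. Going through the edges in order of length, we can then choose integers
$$m_1(e),\dots,m_Q(e)\in[\lambda(e),2\lambda(e)]$$
so that no integer is used twice in the whole construction.

Let $F$ be the free group on the vertices of $\Lambda$. Identify an edge from $u$ to $v$ with $u^{-1}v\in F$. Let $A_0\subset F$ be generated by the edges of all trees $T_j$ with $j$ even, and $B_0$ by those with $j$ odd. Put $C=A_0\cap B_0$.

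For $g\in\langle A_0,B_0\rangle$ define
$$\nu(g)=\min\Big\{\sum_td_\Lambda(u_t,v_t)\ \Big|\ g=\prod_tu_t^{-1}v_t\Big\},$$
where $u_t$ and $v_t$ lie in one component of $\Lambda$. This is a length function.

**Assertion 3.2.** *The groups $A_0$ and $B_0$ are free on their edges. Let $g$ belong to either of them, and let $\ell(g)$ be the total length of the edges in its reduced expression. Then $\ell(g)/5\le\nu(g)\le\ell(g)$.*

*Proof.* A product $\prod u_t^{-1}v_t$ is reduced in $F$ by deleting factors with $u_t=v_t$ and merging factors with $v_t=u_{t+1}$. Neither operation increases the sum. So $\nu$ is attained on the reduced word.

Split a nonempty reduced word in the edges of $A_0$ into maximal subwords that trace paths. The even trees are disjoint, so each subword traces a nontrivial geodesic, from $u_t$ to $v_t$, in one tree. Maximality gives $v_t\ne u_{t+1}$. Thus $\prod u_t^{-1}v_t$ is reduced and nontrivial in $F$. This proves freeness, and the inequalities follow from Proposition 3.1. The same argument applies to $B_0$. ∎

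Let $A$ be the free group on $\alpha,\beta$, with word length $|\cdot|_A$. We use the familiar device of replacing generators by long small cancellation words, as in [Ol]. Map $A_0$ to $A$ by
$$e\mapsto w_e=\alpha^{m_1(e)}\beta\,\alpha^{m_2(e)}\beta\cdots\alpha^{m_Q(e)}\beta.$$
Map $B_0$ to a second free group $B$ of rank two in the same way. The next lemma holds equally for $B$.

**Lemma 3.1.** *For $g\in A_0$ we have $\frac Q2\ell(g)\le|g|_A\le3Q\ell(g)$. In particular, $A_0$ embeds in $A$.*

*Moreover, let $Y$ be the convex hull of a left coset of $A_0$ in the Cayley tree of $A$. If $x$ and $y$ lie in one other left coset of $A_0$, then $[x,y]\cap Y$ has length at most $d_A(x,y)/30$.*

*Proof.* The upper bound holds because $|w_e|_A\le3Q\lambda(e)$.

Consider a reduced product of the words $w_e^{\pm1}$. All exponents are distinct. So cancellation in $w_e^{-1}w_{e'}$ stops inside the first powers of $\alpha$, and cancellation in $w_ew_{e'}^{-1}$ stops inside the last powers of $\alpha$. Hence the core
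$$\beta\alpha^{m_2(e)}\beta\cdots\alpha^{m_{Q-1}(e)}\beta$$
of every factor survives. This gives the lower bound.

Call the words $(\beta\alpha^{m_t(e)}\beta)^{\pm1}$, $2\le t\le Q-1$, *marks*. Since the exponents are distinct, a mark occurs in the reduced word of an element of $A_0$ only at its own place in the core of a factor $w_e^{\pm1}$. Therefore a mark on a geodesic between two points of a coset determines a point of that coset, namely the initial point of the corresponding copy of $w_e$.

Every segment of $Y$ extends to a geodesic between two points of the coset spanning $Y$. Distinct cosets are disjoint, so $[x,y]\cap Y$ contains no mark.

Put $g=x^{-1}y$. In its reduced word, at most one letter $\beta^{\pm1}$ lies between consecutive cores, before the first core, or after the last one. So a subword without marks has at most three letters $\beta^{\pm1}$. It also has at most four powers of $\alpha$, each of length at most $2\ell(g)$. Its length is therefore at most
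$$11\ell(g)\le\frac{22}{Q}|g|_A=\frac{|g|_A}{30}.\qquad∎$$

Now define $G=A*_CB$, with the word metric given by the four free generators of the factors.

**Lemma 3.2.** *For $g\in A$ we have $|g|_A\le30|g|_G$. The same holds for $B$.*

*Proof.* Put $H=A_0*_CB_0$, so that
$$G=A*_{A_0}H*_{B_0}B.$$
Let $\|\cdot\|$ be the pullback of $15Q\nu$ under the natural homomorphism $H\to F$. It defines a pseudometric on every left coset of $H$. By Assertion 3.2 and Lemma 3.1,
$$|g|_A\le\|g\|\le30|g|_A\qquad(g\in A_0),\tag{4}$$
and likewise on $B_0$. Give the cosets of $A$ and $B$ the word metrics of these free groups.

We construct a function $f\colon G\to\mathbb R$ that is $30$-Lipschitz on the cosets of $A$ and $B$, and $1$-Lipschitz on the cosets of $H$. We use the fact that a real-valued Lipschitz function extends from any subset of a pseudometric space with the same constant.

Root the Bass–Serre tree of the displayed splitting at the coset $A$, and put $f(g)=|g|_A$ there. Proceed away from the root. At each coset of $A$ or $B$ we also arrange that $f$ is $1$-Lipschitz on every edge coset leading away from the root. This holds at the root.

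Suppose that the next vertex is a coset of $H$. On its incoming edge coset $f$ is $1$-Lipschitz for the word metric, hence for $\|\cdot\|$ by (4). Extend it with constant $1$.

Suppose that the next vertex is a coset of $A$; the case of $B$ is identical. On its incoming edge coset $f$ is $30$-Lipschitz by (4). Extend $f$ with constant $30$ to the convex hull $Y$ of that edge coset. Then extend it to the whole Cayley tree by composing with the nearest point projection to $Y$. For $x,y$ in an outgoing edge coset, Lemma 3.1 gives
$$|f(x)-f(y)|\le30\operatorname{length}([x,y]\cap Y)\le d_A(x,y),$$
as required.

An element $g$ belongs to exactly three vertex cosets, $gA$, $gH$ and $gB$. They are joined by the edges $gA_0$ and $gB_0$, so $f$ is well defined. Every edge of the Cayley graph of $G$ lies in a coset of $A$ or $B$. Hence $f$ is $30$-Lipschitz on $G$, and $|g|_A=f(g)-f(1)\le30|g|_G$ for $g\in A$. For $B$, take $B$ as the root. ∎

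*Proof of Theorem B.* The factors are undistorted by Lemma 3.2.

For each component $\Gamma$ of $\Lambda$ there is a map $\theta$ from its vertices to $G$ such that
$$\theta(u)^{-1}\theta(v)=u^{-1}v\qquad(u,v\in T_j).$$
Here the right side is read in $A_0$ or $B_0$, according to the parity of $j$. Indeed, once $\theta$ is defined on $T_j$, choose a junction $u_0\in T_j\cap T_{j+1}$ and put $\theta(v)=\theta(u_0)(u_0^{-1}v)$ on $T_{j+1}$. The two definitions agree at every other junction $u\in T_j\cap T_{j+1}$, because $u_0^{-1}u\in C$.

By Lemmas 3.1 and 3.2, the map $\theta$ is $3Q$-Lipschitz and
$$d_G(\theta(u),\theta(v))\ge\frac Q{60}\,d_{T_j}(u,v)\qquad(u,v\in T_j).\tag{5}$$

Let an $(r,Lr)$-coloring of $G$ with $q$ colors be given. Bounded values of $r$ are absorbed by the constant $c$. So we may choose $i\ge i_0$ with $15Qs\le r<60Qs$, where $s=4^i$. Put $k=\lceil2000L\rceil$.

Suppose that $N_i\ge\operatorname{Ram}(k,q)$. Then $\Gamma(k,N_i,2^i,s)$ is a component of $\Lambda$. Pull the coloring back by $\theta$ and apply Proposition 3.2. The map $\theta$ takes a monochromatic $5s$-component into a monochromatic $r$-component. By (5), the latter has diameter at least
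$$\frac{Qks}{30}-6Qs\ge60LQs>Lr,$$
a contradiction.

Therefore $N_i<\operatorname{Ram}(k,q)$. Since $\log^*r\le\log^*N_i+O(1)$, inequality (3) gives $\log^*r\le\log^*q+cL$. ∎

REMARK. The group $G$ satisfies the hypotheses of Theorem A. It thus has almost linear control and compression exponent $1$, although its Assouad–Nagata dimension is infinite. We do not know whether the conclusion of Theorem B can hold for a finitely presented amalgam of undistorted groups of finite Assouad–Nagata dimension.
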